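\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\sm}{t^{-\Omega(1)}}

\title[The Fox--Wigderson lollipop conjecture]
{A Proof of the Fox--Wigderson Conjecture on the Ramsey Multiplicity of Generalized Lollipops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Fox and Wigderson that the Tur\'an coloring
uniquely minimizes the number of monochromatic copies of a clique of order at
least four with large trees attached.  More generally, there is an absolute
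constant $C_0$ with the following property.  Let $J$ be a connected
$h$-vertex graph of chromatic number $k\ge4$ with a critical edge, and let $H$
be a graph on $t\ge h^{C_0}$ vertices formed by attaching arbitrary trees to
$J$.  Then the Ramsey multiplicity constant of $H$ is
\[
 c(H)=(k-1)^{1-t},
\]
and the Tur\'an coloring is the only extremal coloring of a large complete
graph.  The polynomial threshold is new even for pendant edges.  The proof
uses an off-Tur\'an counting theorem, derived from a majorization inequality
for rooted trees, followed by blocker and profile inequalities.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves the conjecture of Fox and Wigderson on the Ramsey
multiplicity of generalized lollipops, with a threshold polynomial in the
order of the clique.

For a $t$-vertex graph $H$, let $M(H,n)$ be the least number of monochromatic
labeled copies of $H$ in a red--blue coloring of $K_n$.  The \emph{Ramsey
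multiplicity constant} of $H$ is
\[
 c(H)=\lim_{n\to\infty}\frac{M(H,n)}{(n)_t},
 \qquad (n)_t=n(n-1)\cdots(n-t+1).
\]

Goodman showed that $c(K_3)=1/4$~\cite{Goodman}.  A random coloring gives
$c(H)\le2^{1-e(H)}$.  Equality was conjectured by Erd\H{o}s for
cliques~\cite{Erdos} and by Burr and Rosta for all graphs~\cite{BurrRosta};
these conjectures were disproved by Thomason~\cite{Thomason} and
Sidorenko~\cite{Sidorenko}.  Fox~\cite{Fox} found much stronger
counterexamples from the following construction.  Suppose that $H$ is
connected, and put
\[
 k=\chi(H),\qquad q=k-1.
\]
The \emph{Tur\'an coloring} splits $K_n$ into $q$ blue cliques whose orders
differ by at most one and makes all other edges red.  The red graph is
$q$-partite and so has no copy of $H$, while each blue copy lies in a single
clique.  For $t\ge3$ and large $n$, this gives
\begin{equation}\label{eq:turan}
 M(H,n)\le q\,(\lceil n/q\rceil)_t\le q^{1-t}n^t.
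\end{equation}

Fox and Wigderson~\cite{FW} call $H$ a \emph{bonbon} if, for all large $n$,
the Tur\'an coloring is the only coloring attaining $M(H,n)$, up to permuting
vertices and colors.  An edge is \emph{critical} if its deletion lowers the
chromatic number.  They proved that a connected $h$-vertex graph with
chromatic number $k\ge4$ and a critical edge becomes a bonbon when pendant
edges are added until its order reaches
\begin{equation}\label{eq:FWbound}
 t\ge(1000kh)^{10}h^{10k}.
\end{equation}
This was the first determination of $c(H)$ for graphs violating the
Burr--Rosta conjecture.

We say that $H$ is obtained from $J$ by \emph{attaching trees} if there are
disjoint rooted trees $T_v$, $v\in V(J)$, possibly trivial, such that $H$
arises by identifying the root of each $T_v$ with $v$.  When $J=K_k$, the
graph $H$ is a \emph{generalized lollipop}.  Fox and Wigderson conjectured
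that, for each $k\ge4$, every sufficiently large generalized lollipop is a
bonbon~\cite[Section~5]{FW}.  This is the case $J=K_k$ of our main theorem.

\begin{theorem}[Resolution of the Fox--Wigderson conjecture]\label{thm:main}
There is an absolute constant $C_0$ such that the following holds.  Let $J$ be
a connected graph on $h$ vertices with chromatic number $k\ge4$ and a critical
edge.  If $H$ is obtained from $J$ by attaching trees and has $t\ge h^{C_0}$
vertices, then $H$ is a bonbon.  In particular,
\[
 c(H)=(k-1)^{1-t}.
\]
\end{theorem}

Neither the critical edge nor the condition $k\ge4$ can be dropped, as was
observed in~\cite{FW}.  It was also noted there that, for $J=K_k$, a random
coloring beats the Tur\'an coloring when $t=o(k^2/\log k)$.  Thus the order
beyond which all generalized lollipops are bonbons is $k^{\Theta(1)}$, whereas
\eqref{eq:FWbound} gives $k^{O(k)}$ for pendant edges alone.

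Our plan is taken from Li's solution of Erd\H{o}s Problem~550~\cite{Li}.  Li
first proves an off-Tur\'an theorem: if the red graph avoids a fixed complete
multipartite graph, then any blue density above the Tur\'an value forces the
required tree, whatever its shape.  He then passes to $q$ reservoirs and
assigns the remaining vertices to them by means of profile and blocker
inequalities.  We develop a counting form of this scheme:
\[
 \begin{gathered}
 \text{rooted-tree majorization}
 \Longrightarrow\text{off-Tur\'an counting}\\
 \Longrightarrow\text{reservoirs}
 \Longrightarrow\text{blocker inequalities}\\
 \Longrightarrow\text{profile inequality}
 \Longrightarrow\text{exact count}.
 \end{gathered}
\]
No theorem of~\cite{Li} applies directly, since our host graph is much larger
than $H$.  From~\cite{FW} we take the vertex-cloning bound, the principle that
vertices with many extensions span few copies of $J$, and the use of the
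critical edge in the last step.  With pendant edges, the number of extensions
of a copy of $J$ is essentially a product of degrees of its vertices.  With
general trees those degrees no longer determine it, and the majorization
inequality supplies the missing control.  That inequality rests on the
familiar random-walk argument for counting walks and trees; see, for example,
\cite{AHL,DHL}.

Among related results, Hyde, Lee, and Noel~\cite{HLN} extended the theorem of
Fox and Wigderson to pairs of graphs, again with pendant edges only.  Huang,
Lu, Yang, and Chen~\cite{HLYC} determined the multiplicity of long odd cycles
when $n$ is close to the Ramsey number, which is a different regime.  For
cliques without attached trees, even $c(K_4)$ is unknown; see~\cite{EF} for
recent bounds.

\section{Notation and standard inputs}\label{sec:notation}

Host graphs have a vertex set $V$ of order $n$, carrying the uniform
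probability measure $\mu$.  Integrals are taken with respect to $\mu$ or its
powers.  The red and blue graphs of a coloring are $R$ and $B$.  Degrees and
edge counts in a host graph $G$ are normalized:
\[
 d_G(x,X)=\mu(N_G(x)\cap X),\qquad d_G(x)=d_G(x,V),\qquad
 e_G(X)=\int_Xd_G(x,X).
\]
Logarithms are natural, $[q]=\{1,\ldots,q\}$, and $z_+=\max\{z,0\}$.  Copies
are labeled and need not be induced.

For a graph $L$, let $\tau(L,G;X)$ be the probability that a uniformly random
map $V(L)\to V$ is a homomorphism to $G$ with image in $X$, and put
$\tau(L,G)=\tau(L,G;V)$.  Replacing $L$ by a subgraph cannot decrease this
probability.  For a rooted tree $T'$, let $f_{T'}(x)$ be the probability that
a uniformly random map $V(T')\to V$ sending the root to $x$ is a homomorphism
to $G$; the graph $G$ will be clear from the context.  Write $K_j[s]$ for the
complete $j$-partite graph with parts of order $s$.

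Throughout, $J$ is connected, has $h$ vertices and chromatic number $k\ge4$,
and $H$ is a graph on $t>h$ vertices obtained from $J$ by attaching trees
$T_v$.  Put
\[
 q=k-1,\qquad m=t-h,\qquad Q=K_k[h].
\]
Let $T$ be the rooted tree formed by identifying the roots of all the $T_v$.
It has $m$ edges, $f_T=\prod_vf_{T_v}$, and
\begin{equation}\label{eq:homformula}
 \tau(H,G)=\int_{V^{V(J)}}
 \ind\{v\mapsto x_v\text{ is a homomorphism }J\to G\}\prod_{v\in V(J)}f_{T_v}(x_v).
\end{equation}

Besides the inequalities of Jensen and Markov, we use two standard facts.
Every red--blue coloring of $K_{4^p}$ contains a monochromatic
$K_p$~\cite{ESz}.  Also, two applications of Jensen's inequality give
\begin{equation}\label{eq:biclique}
 \tau(K_{h,h},G;X)\ge e_G(X)^{h^2}.
\end{equation}

From Section~\ref{sec:supersat} onward we work with a sequence of graphs $J,H$
and colorings of $K_n$ for which
\begin{equation}\label{eq:regime}
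 t\to\infty,\qquad h=t^{o(1)},\qquad n\ge\exp(t^2).
\end{equation}
The parameters $h,k,q$ may vary along the sequence, and assertions are meant
for all but finitely many terms.  A quantity is \emph{small}, written $\sm$,
if its absolute value is at most $t^{-c}$ for a constant $c>0$ that is
independent of the term and of the vertices or sets being considered.  Since
$q<h=t^{o(1)}$, a small quantity remains small after multiplication by a fixed
power of $h$ or $q$.  We use this without comment.

\section{Rooted-tree majorization}\label{sec:trees}

In this section $G$ is any graph on $V$, $d=d_G$, and $F=f_T^{1/m}$.
Isolated vertices are omitted from integrals involving $d$.

\begin{lemma}[Majorization]\label{lem:major}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\varphi:\mathbb R\to\mathbb R$ is convex and nonincreasing, then
\[
 \int_Vd\,\varphi(\log F)\le\int_Vd\,\varphi(\log d).
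\]
\item If every vertex of $Y\subseteq V$ has maximum degree in $G$, then
\[
 \int_{V\setminus Y}d\log F\ge\int_{V\setminus Y}d\log d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $g$ on the nonisolated vertices, let $Pg(x)$ be the average of
$g$ over $N_G(x)$.  Then $\int d\,Pg=\int d\,g$.  Suppose that the subtrees
rooted at the children of the root of a tree $T'$ are $T'_1,\ldots,T'_\ell$.
Then $f_{T'}=\prod_i(d\cdot Pf_{T'_i})$, so Jensen's inequality gives
\[
 \log f_{T'}\ge\ell\log d+\sum_{i=1}^\ell P\log f_{T'_i}.
\]
Let $m_j$ be the number of vertices of $T$ at distance $j+1$ from the root.
Induction on the height yields
\begin{equation}\label{eq:pointwise}
 \log F\ge\overline P\log d,
 \qquad\text{where }\overline P=\sum_{j\ge0}\frac{m_j}mP^j.
\end{equation}
The operator $\overline P$ is stochastic, and
$\int d\,\overline Pg=\int d\,g$ for all $g$.

For (i), monotonicity and convexity give
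$\varphi(\log F)\le\varphi(\overline P\log d)\le\overline P(\varphi(\log d))$.
Multiply by $d$ and integrate.  For (ii), observe that
$\overline P\log d\le\log d$ on $Y$.  Hence
\[
 \int_{V\setminus Y}d\,\overline P\log d
 =\int_Vd\log d-\int_Yd\,\overline P\log d
 \ge\int_{V\setminus Y}d\log d,
\]
and \eqref{eq:pointwise} completes the proof.
\end{proof}

Fix $0<\theta<3/5$.  The \emph{heavy set} of $G$ is
\[
 U=\{x\in V:F(x)\ge\theta\}.
\]
Define $\psi(z)=z\bigl(\log\frac3{5z}\bigr)_+$ for $z>0$, and $\psi(0)=0$.

\begin{corollary}[Degrees outside the heavy set]\label{cor:light}
We have
\begin{align}
 e_G(V)+\Bigl(\frac1\theta-1\Bigr)\int_{V\setminus U}d&\le1,\label{eq:light1}\\
 \log\Bigl(\frac3{5\theta}\Bigr)\int_{V\setminus U}d&\le\int_V\psi(d).\label{eq:light2}
\end{align}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:major}(i) with $\varphi(z)=e^{-z}$ gives $\int d/F\le1$.  Since
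$F\le1$ on $U$ and $F<\theta$ elsewhere, \eqref{eq:light1} follows.  For
\eqref{eq:light2}, take $\varphi(z)=(\log\frac35-z)_+$.
\end{proof}

\begin{lemma}[Copies inside the heavy set]\label{lem:heavy}
We have $\tau(H,G)\ge\theta^m\tau(Q,G;U)$.
\end{lemma}

\begin{proof}
Regard $J$ as a subgraph of $Q$, and let $\mathcal H\subseteq V^{V(Q)}$ be the
set of homomorphisms $Q\to G[U]$.  For every automorphism $\alpha$ of $Q$,
\eqref{eq:homformula} gives
\[
 \tau(H,G)\ge\int_{\mathcal H}\prod_{v\in V(J)}f_{T_v}(y_{\alpha(v)}).
\]
Choose $\alpha$ uniformly at random.  Since $Q$ is vertex-transitive, each
$\alpha(v)$ is uniform on $V(Q)$.  For $y\in\mathcal H$, the
arithmetic--geometric mean inequality therefore gives
\[
 \E_\alpha\prod_{v\in V(J)}f_{T_v}(y_{\alpha(v)})
 \ge\prod_{w\in V(Q)}\prod_{v\in V(J)}f_{T_v}(y_w)^{1/(kh)}
 =\prod_{w\in V(Q)}f_T(y_w)^{1/(kh)}\ge\theta^m.
\]
Integrating over $\mathcal H$ proves the lemma.
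\end{proof}

\section{Supersaturation with polynomial parameters}\label{sec:supersat}

We now assume \eqref{eq:regime}.  We need a form of the Erd\H{o}s--Stone
theorem~\cite{ErdosStone} that tolerates $k=t^{o(1)}$.  The usual pigeonhole
proof shrinks every part by a factor whenever a part is added, and the total
shrinkage is at least exponential in $k$.  The following variant keeps track
only of the total order.  Put
\[
 S=\lfloor t^{1/10}\rfloor.
\]

\begin{lemma}[Multipartite growth]\label{lem:growth}
Let $1\le j\le q$ and $1\le s\le S/2$ be integers.  Let $G$ be a graph on $V$,
and let $X\subseteq V$ satisfy $\mu(X)\ge1/t$ and
\[
 \mu(X\setminus N_G(x))\le\frac{S-1}{jS+s}\,\mu(X)\qquad(x\in X).
\]
Then $\tau(K_{j+1}[s],G;X)\ge\exp(-t^{1/3})$.
\end{lemma}

\begin{proof}
Put $p=jS+s=t^{1/10+o(1)}$.  We construct complete multipartite graphs $L$ of
increasing order, with any number of parts, each part having order at most
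$S$.  Start with the graph with no vertices, for which $\tau(L,G;X)=1$.

Suppose that $|L|<p$, and let $\omega:L\to G[X]$ be a homomorphism.  For
$x\in X$, let $D(x)$ be the set of $w\in V(L)$ such that $\omega(w)$ is not
adjacent to $x$.  By hypothesis, the average of $|D(x)|$ over $X$ is at most
$S-1$.  Thus $|D(x)|\le S-1$ for at least a $1/S$ proportion of $X$.  By
pigeonhole, there is a set $D_\omega\subseteq V(L)$ of order at most $S-1$
such that the common neighborhood of $\omega(V(L)\setminus D_\omega)$ in $X$
has measure at least $2^{-p}/(St)$.

Some set $D$ equals $D_\omega$ for at least a $2^{-p}$ proportion of the
homomorphisms $\omega$.  Form $L'$ from $L-D$ by adding a new part of order
$S$.  Then $|L'|>|L|$ and
\[
 \tau(L',G;X)\ge2^{-p}\Bigl(\frac{2^{-p}}{St}\Bigr)^S\tau(L,G;X)
 \ge\exp\bigl(-t^{1/5+o(1)}\bigr)\,\tau(L,G;X).
\]
After at most $p$ steps we obtain a graph $L$ with $|L|\ge p$ and
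\[
 \tau(L,G;X)\ge\exp\bigl(-t^{3/10+o(1)}\bigr)\ge\exp(-t^{1/3}).
\]

It remains to find $K_{j+1}[s]$ in $L$.  A minimal union of parts having at
least $s$ vertices is either a single part or has fewer than $2s$ vertices.
In both cases it has at most $S$ vertices.  We can therefore remove $j$ such
unions in succession and leave at least $s$ vertices.  These $j+1$ sets are
pairwise completely joined.
\end{proof}

Call $X\subseteq V$ \emph{red-thin} if
\[
 \tau(Q,R;X)\le\exp(-\sqrt t/2),
\]
and define \emph{blue-thin} in the same way.  Both properties pass to subsets.

\begin{proposition}[Thin sets]\label{prop:thin}
Let $X\subseteq V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ is red-thin, then $e_B(X)\ge\mu(X)^2/q-\sm$.  The same holds with
the colors exchanged.
\item If $X$ is both red-thin and blue-thin, then $\mu(X)<1/t$.
\end{enumerate}
\end{proposition}

\begin{proof}
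For (i), put $\alpha=(S-1)/(qS+h)=1/q-\sm$.  Apply Lemma~\ref{lem:growth} to
$R$ with $j=q$ and $s=h$.  It shows that every subset of $X$ of order
$i\ge n/t$ contains a vertex with more than $\alpha i-1$ blue neighbors in
that subset.  Deleting such vertices one at a time gives
\[
 e_B(X)\ge\frac2{n^2}\sum_{n/t\le i\le|X|}(\alpha i-1)
 \ge\frac{\mu(X)^2}q-\sm.
\]

For (ii), suppose that $\mu(X)\ge1/t$, and sample $4^{kh}$ vertices
independently and uniformly from $X$.  They are distinct with probability at
least $1/2$, and in that case they span a monochromatic $K_{kh}\supseteq Q$.
By the union bound, however, the probability that they span a monochromatic
$Q$ is at most
\[
 2\cdot4^{(kh)^2}t^{kh}\exp(-\sqrt t/2)=o(1).
\]
This is a contradiction.
\end{proof}

\section{An off-Tur\'an counting theorem}\label{sec:offturan}

The next theorem shows that a coloring with few monochromatic copies of $H$
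has a color class of density at most about $1/q$.  It does not use a critical
edge.

\begin{theorem}[Off-Tur\'an counting]\label{thm:offturan}
Assume \eqref{eq:regime}, and suppose that
\[
 \tau(H,R)+\tau(H,B)\le2q^{1-t}.
\]
Then, after exchanging the colors if necessary, there is a red-thin set $C$
such that
\[
 \mu(C)\ge1-\sm,\qquad e_B(V)\le\frac1q+\sm.
\]
\end{theorem}

\begin{proof}
Put $\theta=(1+t^{-1/2})/q$, and let $U_R,U_B$ be the heavy sets of the two
colors.  For $G\in\{R,B\}$, Lemma~\ref{lem:heavy} gives
\[
 \tau(Q,G;U_G)\le2q^{1-h}(1+t^{-1/2})^{-m}\le\exp(-\sqrt t/2).
\]
Thus $U_R$ is red-thin and $U_B$ is blue-thin.  By
Proposition~\ref{prop:thin}(ii) and \eqref{eq:light1},
\begin{gather}
 \mu(U_R\cap U_B)<1/t,\label{eq:disjoint}\\
 e_G(V)+(q-1)\int_{V\setminus U_G}d_G\le1+\sm
 \qquad(G=R,B).\label{eq:budget}
\end{gather}

Starting from $V$, repeatedly delete a vertex having fewer than $\theta n$
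neighbors in $G$ among the remaining vertices.  Let $C_G$ be the set left at
the end, and put $\gamma_G=\mu(C_G)$.  Mapping $T$ greedily into $C_G$ shows
that $C_G\subseteq U_G$.

If $C_G$ is empty, the deletion order gives
\[
 e_G(V)\le2\int_0^1\min\{\theta,z\}\,dz=\frac{2q-1}{q^2}+\sm.
\]
Otherwise $\gamma_G\ge1/q$.  The deleted vertices account for at most
$2\theta(1-\gamma_G)$ of $e_G(V)$, so Proposition~\ref{prop:thin}(i) gives
\[
 e_G(V)\le g(\gamma_G)+\sm,
 \qquad\text{where }g(z)=\Bigl(1-\frac1q\Bigr)z^2+\frac{2(1-z)}q.
\]
The function $g$ is convex and $g(1/q)<(2q-1)/q^2$.  Consequently, for
$z\ge1/q$,
\begin{equation}\label{eq:smallcore}
 \gamma_G\le z
 \quad\Longrightarrow\quad
 e_G(V)\le\max\Bigl\{\frac{2q-1}{q^2},\,g(z)\Bigr\}+\sm.
\end{equation}

We claim that
\begin{equation}\label{eq:bigcore}
 \max\{\gamma_R,\gamma_B\}>
 \begin{cases}3/5,&q\ge4,\\ 7/10,&q=3.\end{cases}
\end{equation}
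If $q\ge4$, then $(2q-1)/q^2\le7/16$ and $g(3/5)=9/25+11/(25q)\le0.47$.  Since
$e_R(V)+e_B(V)=1-1/n$, the claim follows from \eqref{eq:smallcore}.

Suppose next that $q=3$ and $\gamma_R,\gamma_B\le7/10$.  As $g(7/10)<5/9$,
both colors have density at most $5/9+\sm$, and hence at least $4/9-\sm$.
Inequality \eqref{eq:budget} now reads $3e_G(V)-2\int_{U_G}d_G\le1+\sm$.  It
follows that
\begin{equation}\label{eq:sixth}
 \mu(U_R),\ \mu(U_B)\ge\frac16-\sm.
\end{equation}
Partition $V$ into
\[
 A_1=U_R,\qquad A_2=U_B\setminus U_R,\qquad A_0=V\setminus(U_R\cup U_B),
\]
with measures $a_1,a_2,a_0$.  By \eqref{eq:disjoint} and \eqref{eq:sixth},
$a_1(1-a_1)\ge5/36-\sm$.  We estimate
\[
 \Sigma=\int_{V\setminus U_R}d_R+\int_{V\setminus U_B}d_B
\]
in two ways.  By \eqref{eq:disjoint},
$\Sigma\ge a_0+\int_{A_1}d_B+\int_{A_2}d_R-\sm$.  Every pair between $A_1$ and
$A_2$ contributes to one of these last two integrals.  Inside $A_1$ and $A_2$
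we use Proposition~\ref{prop:thin}(i).  Thus, up to a small error, $\Sigma$ is
at least
\[
 a_0+a_1a_2+\frac{a_1^2+a_2^2}3
 =\frac{1+a_0+a_0^2+a_1a_2}3
 \ge\frac{1+a_1(1-a_1)}3.
\]
Hence $\Sigma\ge41/108-\sm>0.379$.

For the upper estimate, note that $\psi$ is concave on $[0,3/5]$, vanishes on
$[3/5,1]$, and has maximum $3/(5e)<0.221$.  If $d_R(x)$ and $d_B(x)$ are both
at most $3/5$, then concavity gives
\[
 \psi(d_R(x))+\psi(d_B(x))\le2\psi\Bigl(\frac{1-1/n}2\Bigr)
 =\log\frac65+o(1)<0.221.
\]
Otherwise one of the two terms vanishes, and the same bound holds.  Moreover,
$\log(3/(5\theta))=\log(9/5)-o(1)>0.587$.  Adding \eqref{eq:light2} for the
two colors yields $\Sigma<0.221/0.587<0.377$.  This contradiction proves
\eqref{eq:bigcore}.

Name the colors so that $\gamma_R\ge\gamma_B$, and put
\[
 C=C_R,\qquad\gamma=\gamma_R,\qquad\sigma=1-\gamma,\qquad\beta=e_B(C).
\]
The red edges not contained in $C$ contribute at most $2\theta\sigma$ to
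$e_R(V)$, and $d_R(x,C)<\theta$ for $x\notin C$.  Therefore
\[
 e_B(V)\ge\beta+1-\gamma^2-2\theta\sigma-\frac1n,
 \qquad
 \int_Cd_B\ge\beta+\sigma(\gamma-\theta).
\]
Since $C\subseteq U_R$, we have $\mu(C\cap U_B)<1/t$.  Substituting these
estimates into \eqref{eq:budget} for the blue graph gives
\begin{equation}\label{eq:tight}
 (q\beta-\gamma^2)+\sigma\Bigl((q-1)\gamma-\frac{q+1}q\Bigr)\le\sm.
\end{equation}
The first term is at least $-\sm$ by Proposition~\ref{prop:thin}(i), and the
coefficient of $\sigma$ is at least $1/15$ by \eqref{eq:bigcore}.  Hence
$\sigma$ is small and $\beta\le1/q+\sm$.  Finally, $e_B(V)\le\beta+2\sigma$,
and $C$ is red-thin because it lies in $U_R$.
\end{proof}

\section{Reservoirs in a counterexample sequence}\label{sec:reservoirs}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
Suppose that no constant $C_0$ works.  For every positive integer $\nu$ there
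are then a graph $J$ with a critical edge and a graph $H$ with $t\ge h^\nu$
that is not a bonbon.  For this $H$, there are arbitrarily large $n$ for which
some coloring attaining $M(H,n)$ is not a Tur\'an coloring under either naming
of the colors.  Fix one with $n\ge\exp(t^2)$.  The resulting sequence
satisfies \eqref{eq:regime}.  Write $M=M(H,n)$, and let $M(x)$ be the number
of monochromatic copies of $H$ containing the vertex $x$.

We recall the cloning bound of~\cite[Lemma~2.1]{FW}.  Choose $y$ with
$M(y)\le tM/n$.  For $x\ne y$, recolor the edges at $x$ so that $x$ becomes a
twin of $y$.  The new coloring has at most $M-M(x)+M(y)+t^2n^{t-2}$
monochromatic copies.  Minimality and \eqref{eq:turan} give
\begin{equation}\label{eq:local}
 M(x)\le(1+\sm)\,t\,q^{1-t}n^{t-1}\qquad(x\in V).
\end{equation}
A random map $V(H)\to V$ is noninjective with probability at most $t^2/n$, so
\eqref{eq:turan} also gives
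\begin{equation}\label{eq:global}
 \tau(H,R)+\tau(H,B)\le(1+\sm)\,q^{1-t}.
\end{equation}
Thus Theorem~\ref{thm:offturan} applies.  Name the colors and choose $C$ as in
that theorem.

\begin{lemma}[Reservoirs]\label{lem:reservoirs}
There are a small number $\lambda\ge1/t$ and disjoint sets
$W_1,\ldots,W_q\subseteq V$ such that
\begin{align}
 |\mu(W_i)-1/q|&\le\lambda&&(i\in[q]),\label{eq:Wsize}\\
 d_B(w,V\setminus W_i)&\le\lambda&&(i\in[q],\ w\in W_i).\label{eq:Wcross}
\end{align}
\end{lemma}

\begin{proof}
We find a large red complete $q$-partite graph and classify vertices by the
part that they nearly miss, a device also used in~\cite[Section~2]{FHW}.

Choose a small $\eps>0$ such that $\mu(C)\ge1-\eps$, $e_B(V)\le1/q+\eps$, and
$e_B(X)\ge\mu(X)^2/q-\eps$ for every $X\subseteq C$.  Starting from $C$,
repeatedly delete a vertex whose blue degree into the current set exceeds
$1/q+\sqrt\eps$.  Let $X$ be the final set and $\sigma$ the deleted measure.
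Then
\[
 \frac{1-2\eps-2\sigma}q-\eps\le e_B(X)
 \le\frac1q+\eps-2\sigma\Bigl(\frac1q+\sqrt\eps\Bigr),
\]
so $\sigma\le2\sqrt\eps$.  Thus $X$ is red-thin, $\mu(X)\ge1-\sm$, and
\begin{equation}\label{eq:maxdeg}
 \mu(X\setminus N_R(x))\le\frac1q+\sm\qquad(x\in X).
\end{equation}
Put $s=\lfloor S/2\rfloor$.  Since
\[
 \frac{S-1}{(q-1)S+s}\ge\frac1q+\frac1{2q^2}-\sm,
\]
Lemma~\ref{lem:growth} gives $\tau(K_q[s],R;X)\ge\exp(-t^{1/3})$.

Let $L_1,\ldots,L_q$ be the parts of $K_q[s]$, and let $\omega$ be a uniformly
random homomorphism $K_q[s]\to R[X]$.  For $I\subseteq[q]$, an
\emph{$I$-selection} is a set $D$ consisting of $h$ vertices from each $L_i$
with $i\in I$.  Let $N_D$ be the common red neighborhood of $\omega(D)$ in
$X$.  Define
\[
 \xi_D=
 \begin{cases}
  \mu(N_D)^h,&I=[q],\\
  \tau(K_{h,h},R;N_D),&|I|=q-1.
 \end{cases}
\]
In either case, $\xi_D$ is the density of the extensions of $\omega|_D$ to a
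homomorphism $Q\to R[X]$.  Hence
\[
 \E\,\xi_D\le\frac{\tau(Q,R;X)}{\tau(K_q[s],R;X)}\le\exp(-\sqrt t/3).
\]
There are at most $ks^{qh}=\exp(t^{o(1)})$ such selections.  We may therefore
fix $\omega$ so that
\begin{equation}\label{eq:selections}
 \sum_D\xi_D\le\exp(-\sqrt t/4).
\end{equation}

For $x\in X$, let $b_i(x)$ be the proportion of $w\in L_i$ for which
$\omega(w)\notin N_R(x)$.  By \eqref{eq:maxdeg},
\begin{equation}\label{eq:bi}
 \int_Xb_i\le\frac1q+\sm.
\end{equation}
Put $x$ in $V_i$ if $i$ is the least index with $b_i(x)>1-h/s$.  A vertex of
$X$ with no such index lies in $N_D$ for some $[q]$-selection $D$.  By
\eqref{eq:selections}, these vertices have measure at most
$s^{qh}\exp(-\sqrt t/(4h))$, which is small.  Inequality \eqref{eq:bi} gives
$\mu(V_i)\le1/q+\sm$ for every $i$.  The sets $V_i$ cover all but a small
measure, so $|\mu(V_i)-1/q|$ is small.  Applying \eqref{eq:bi} again, we see
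that $\int_{X\setminus V_i}b_i$ is small.  By Markov's inequality we may
discard a set of small measure and assume that
\[
 b_j(x)\le\frac1{4h}\qquad(x\in V_i,\ j\ne i).
\]

Any $2h$ vertices of $V_i$ are now all red-adjacent to the images of at least
$s/2\ge h$ vertices of each $L_j$, $j\ne i$.  They therefore lie in $N_D$ for
some $([q]\setminus\{i\})$-selection $D$.  By \eqref{eq:biclique} and
\eqref{eq:selections},
\[
 e_R(V_i)^{h^2}\le\tau(K_{h,h},R;V_i)\le\exp(-\sqrt t/4).
\]
Thus $e_R(V_i)$ is small, and $\sum_ie_B(V_i)\ge1/q-\sm$.  Since
$e_B(V)\le1/q+\sm$, there is a small $\eps'>0$ with
\[
 \sum_{i=1}^q\int_{V_i}d_B(x,V\setminus V_i)\le\eps'.
\]
Let $W_i=\{x\in V_i:d_B(x,V\setminus V_i)\le\sqrt{\eps'}\}$.  Then
$\mu(V_i\setminus W_i)\le\sqrt{\eps'}$, and both conclusions hold for a
suitable small $\lambda\ge1/t$.
\end{proof}

\section{Blocker and profile inequalities}\label{sec:blockers}

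Put $W=\bigcup_iW_i$, and define the exceptional set
\[
 Y=\Bigl\{x\in V:d_B(x)\ge\frac6{5q}\Bigr\}.
\]
Every $w\in W$ has $d_B(w)\le1/q+2\lambda$.  Hence $Y\cap W=\varnothing$ and
$\mu(Y)\le q\lambda$.  As $q\ge3$, every $x\notin Y$ has
$d_R(x,W)\ge3/5-\sm$.  Embedding the attached trees greedily in $W$, we obtain
the following fact:
\begin{equation}\label{eq:extend}
 \text{each red copy of $J$ in $V\setminus Y$ extends to at least
 $(n/2)^m$ red copies of $H$.}
\end{equation}

Fix a critical edge $uu'$ of $J$ and a proper $q$-coloring of $J-uu'$, with
classes $J_1,\ldots,J_q$.  Since $\chi(J)=q+1$, the vertices $u,u'$ lie in the
same class.  We may renumber the classes whenever convenient.  The next two
lemmas correspond to the separation and obstruction-blocking lemmas
of~\cite{Li}.

\begin{lemma}[Vertex blocking]\label{lem:vertexblock}
For every $x\notin Y$ there is a unique $i\in[q]$ with
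$d_R(x,W_i)\le2h\lambda$.  For $j\ne i$, we have
$d_B(x,W_j)\le1/(5q)+\sm$.
\end{lemma}

\begin{proof}
Suppose that no such $i$ exists.  Map $u$ to $x$, and embed the other vertices
of each $J_i$ in $N_R(x)\cap W_i$, one at a time.  By \eqref{eq:Wcross}, at
each step at least
\[
 2h\lambda n-h\lambda n-h\ge n/t
\]
unused candidates are red-adjacent to all earlier choices in the other
reservoirs.  Together with \eqref{eq:extend}, this gives
$M(x)\ge t^{-h}2^{-t}n^{t-1}$.  Since $q\ge3$ and $t^h=\exp(t^{o(1)})$, this
contradicts \eqref{eq:local}.

Given such an index $i$, we have $d_B(x,W_i)\ge1/q-\sm$.  The bound for
$j\ne i$ follows from $d_B(x)<6/(5q)$, and it implies that $i$ is unique.
\end{proof}

Let $X_i$ be the set of vertices of $V\setminus Y$ with index $i$.  These sets
partition $V\setminus Y$, and $W_i\subseteq X_i$ by \eqref{eq:Wsize} and
\eqref{eq:Wcross}.  In particular, $|\mu(X_i)-1/q|$ is small.  Let $b$ be the
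number of red edges having both ends in the same $X_i$.

\begin{lemma}[Edge blocking]\label{lem:edgeblock}
There are at least $b\,(4q)^{-h}2^{-t}n^{t-2}$ red copies of $H$.
Consequently, $b\le e^{-t/3}n^2$.
\end{lemma}

\begin{proof}
Let $xx'$ be a red edge in $X_i$, and number the classes so that
$u,u'\in J_i$.  Map $u,u'$ to $x,x'$.  Embed the rest of $J_i$ in $W_i$; none
of these vertices is adjacent in $J$ to $u$ or $u'$.  For $j\ne i$, embed
$J_j$ in $N_R(x)\cap N_R(x')\cap W_j$, which has measure at least $1/(2q)$ by
Lemma~\ref{lem:vertexblock}.  By \eqref{eq:Wcross}, each step has at least
$n/(4q)$ valid choices.  Now apply \eqref{eq:extend}.  Different edges $xx'$
give different labeled copies, which proves the first assertion.  The second
follows from \eqref{eq:turan}, because
\[
 (4q)^h2^tq^{1-t}\le\exp(t^{o(1)})(2/3)^t\le e^{-t/3}.\qedhere
\]
\end{proof}

We next remove the exceptional set.  So far the measures of the $X_i$ are
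known only up to a small error, which may become large after taking $t$th
powers.  Lemma~\ref{lem:major}(ii) provides the necessary precision.

\begin{lemma}[Profile inequality]\label{lem:profile}
Every vertex has blue degree less than $6/(5q)$; that is, $Y=\varnothing$.
\end{lemma}

\begin{proof}
Put $\sigma=\mu(Y)$ and $\zeta=t^{-3}$, and define
\[
 Z_i=\{x\in X_i:d_R(x,X_i)\le\zeta\},\qquad Z=\bigcup_iZ_i,\qquad
 z_i=\mu(Z_i),\qquad z=\mu(Z).
\]
By Lemma~\ref{lem:edgeblock},
\begin{equation}\label{eq:Zsize}
 1-\sigma-\zeta\le z\le1,\qquad|qz_i-1|\le\sm.
\end{equation}
Also,
\begin{equation}\label{eq:Zdeg}
 \mu(Z_i\setminus N_B(x))\le2\zeta\qquad(x\in Z_i).
\end{equation}

We first show that $\sigma t$ is small.  Let $G\subseteq B$ consist of all
blue edges inside the sets $Z_i$ and, for each $y\in Y$, exactly
$\lceil11n/(10q)\rceil$ blue edges from $y$ to $Z$.  These edges exist because
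$\mu(V\setminus Z)$ is small.  Compute $d$, $f_T$, and the $f_{T_v}$ in $G$.
For $x\in Z_i$ we have $z_i-2\zeta\le d(x)\le z_i+\sigma$, so $|qd(x)-1|$ is
small.  Thus every vertex of $Y$ has maximum degree in $G$.  The vertices
outside $Y\cup Z$ are isolated.

The inequality $\log w\ge1-1/w$ gives
\begin{align*}
 \int_Zd\log(qd)\ge\int_Z\Bigl(d-\frac1q\Bigr)
 &\ge\sum_{i=1}^qz_i^2-2\zeta+\frac{11\sigma}{10q}-\frac zq\\
 &\ge\frac{11\sigma}{10q}-\frac{z(1-z)}q-2\zeta
 \ge\frac\sigma{10q}-3\zeta.
\end{align*}
Let $\pi$ be the probability measure on $Z$ proportional to $d$.  Its
normalizing constant $\int_Zd$ equals $1/q$ up to a small relative error.
Lemma~\ref{lem:major}(ii) therefore yields
\begin{equation}\label{eq:entropygain}
 \E_\pi\log f_T\ge m\,\E_\pi\log d\ge-m\log q+\frac{\sigma t}{20}-\sm.
\end{equation}

Let $\pi_i$ be $\pi$ conditioned on $Z_i$.  Its density with respect to $\mu$
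is at most $(1+\sm)q$.  Sample $x_v$, $v\in V(J)$, independently from $\pi_i$.
Let $\mathcal E$ be the event that $v\mapsto x_v$ is a homomorphism $J\to G$,
and put $\Lambda=\sum_v\log f_{T_v}(x_v)$.  Then
$\E\Lambda=\E_{\pi_i}\log f_T$.  By \eqref{eq:Zdeg}, the event $\mathcal E$
fails with probability at most $2h^2q\zeta$.  Every nonisolated vertex has
degree at least $1/(2q)$, so $-t\log(2q)\le\Lambda\le0$.  Hence
\[
 |\E(\Lambda\mid\mathcal E)-\E\Lambda|\le2h^2q\zeta\,t\log(2q)=\sm.
\]
By Jensen's inequality, the maps of $J$ into $Z_i$ contribute at least
\[
 (1-\sm)\,q^{-h}\,\E(\ind_{\mathcal E}e^\Lambda)
 \ge(1-\sm)\,q^{-h}\exp(\E_{\pi_i}\log f_T)
\]
to \eqref{eq:homformula}.  Since $q\pi(Z_i)\le1+\sm$, summing over $i$ and
applying Jensen's inequality once more gives
\begin{align*}
 \tau(H,B)
 &\ge(1-\sm)\,q^{1-h}\sum_{i=1}^q\pi(Z_i)\exp(\E_{\pi_i}\log f_T)\\
 &\ge(1-\sm)\,q^{1-h}\exp(\E_\pi\log f_T)
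 \ge(1-\sm)\,q^{1-t}e^{\sigma t/20},
\end{align*}
where the last step is \eqref{eq:entropygain}.  Comparison with
\eqref{eq:global} shows that $\sigma t$ is small.

Next we sharpen the estimate for the $z_i$.  Every connected subgraph of $H$
can be ordered, starting at any prescribed vertex, so that each initial
segment is connected.  In such an order each vertex has at most $h$ earlier
neighbors, since all cycles of $H$ lie in $J$.  By \eqref{eq:Zdeg}, a greedy
blue embedding in $Z_i$ then has at least $z_i'n$ unused choices at every
step, where $z_i'=z_i-3h\zeta$.  In particular, \eqref{eq:turan} gives
$\sum_i(z_i')^t\le q^{1-t}$.

Write $qz_i'=1+r_i/t$.  Since $\sigma t$ is small, \eqref{eq:Zsize} shows that
$\sum_ir_i$ is small.  Hence
\[
 \sum_{i=1}^q\Bigl[\Bigl(1+\frac{r_i}t\Bigr)^t-1-r_i\Bigr]\le\sm.
\]
On $[-t,\infty)$, the function $r\mapsto(1+r/t)^t-1-r$ is nonnegative and
convex, and it vanishes at $0$.  For fixed $r\ne0$ it tends to $e^r-1-r>0$.
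It follows that $\max_i|r_i|=o(1)$, so, uniformly in $i$,
\begin{equation}\label{eq:precise}
 z_i'\ge\frac{1-o(1/t)}q.
\end{equation}

Finally, suppose that $y\in Y$.  Take $w\in V(H)\setminus V(J)$, and let
$\ell\ge1$ be its degree in $H$.  Every edge at $w$ is a bridge, so $H-w$ has
$\ell$ components, each containing exactly one neighbor of $w$.  Map $w$ to
$y$.  Map each of its neighbors to an unused blue neighbor of $y$ in $Z$;
there are at least $11n/(10q)$ choices each time.  Then embed the rest of each
component greedily in the set $Z_i$ containing the image of its first vertex.
By \eqref{eq:precise}, the number of blue copies so obtained is at least
\[
 \Bigl(\frac{11n}{10q}\Bigr)^\ell
 \Bigl(\frac{(1-o(1/t))n}q\Bigr)^{t-1-\ell}
 \ge\Bigl(\frac{11}{10}-o(1)\Bigr)q^{1-t}n^{t-1}.
\]
The $m=(1-o(1))t$ choices of $w$ give distinct labeled copies.  Thus
$M(y)\ge(11/10-o(1))\,t\,q^{1-t}n^{t-1}$, contrary to \eqref{eq:local}.
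\end{proof}

\section{Final counting contradiction}\label{sec:final}

By Lemma~\ref{lem:profile}, the sets $X_1,\ldots,X_q$ partition $V$.  Put
$n_i=|X_i|$.  Then $t\le n_i\le2n/5$, because $|\mu(X_i)-1/q|$ is small and
$q\ge3$.

There are $\sum_i(n_i)_t$ injections of $V(H)$ into a single $X_i$.  For each
red edge inside a part, at most $t^2(2n/5)^{t-2}$ of them map an edge of $H$
onto it.  All injections that avoid these red edges are blue copies of $H$.
Adding the red copies from Lemma~\ref{lem:edgeblock}, we obtain
\begin{equation}\label{eq:finalcount}
 M\ge\sum_{i=1}^q(n_i)_t
 +b\,n^{t-2}\Bigl((4q)^{-h}2^{-t}-t^2(2/5)^{t-2}\Bigr).
\end{equation}
The last factor is positive, since $(4q)^h=\exp(t^{o(1)})$.

The difference $(a+1)_t-(a)_t=t\,(a)_{t-1}$ is strictly increasing for
$a\ge t$.  Hence $\sum_i(n_i)_t$ is at least the number of monochromatic
copies in the Tur\'an coloring, with equality only if the $n_i$ differ by at
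most one.  Our coloring is optimal, so \eqref{eq:finalcount} forces $b=0$, a
balanced partition, and $M=\sum_i(n_i)_t$.

Thus each $X_i$ is a blue clique, and every monochromatic copy of $H$ lies in
one of them.  If an edge $xy$ with $x\in X_i$ and $y\notin X_i$ were blue, we
could map a leaf of $H$ to $y$, its neighbor to $x$, and all other vertices
into $X_i$.  This would be a further blue copy.  Hence all edges between
different parts are red.  The coloring is therefore a Tur\'an coloring,
contrary to its choice, and Theorem~\ref{thm:main} follows.\hfill\qedsymbol

\section{Concluding remarks}

In the two analytic steps, Theorem~\ref{thm:offturan} and the bound on
$\mu(Y)$, the shape of the attached trees enters only through the operator
$\overline P$ of \eqref{eq:pointwise}.  For every tree this operator is
stochastic and preserves the degree-weighted measure.  This explains why stars,
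paths, and all intermediate shapes can be treated together.

Fox's examples~\cite{Fox} satisfy $c(H)\le2^{-\Omega(e(H)\log e(H))}$.  The
exact values obtained under \eqref{eq:FWbound} are much larger, because that
condition forces $k\le\log t$.  Taking $J=K_k$ and $t=\lceil k^{C_0}\rceil$ in
Theorem~\ref{thm:main} gives graphs whose constants are known exactly and have
the form $2^{-\Theta(e(H)\log e(H))}$.  We have not optimized $C_0$.  The
random coloring shows that it is at least $2$, and we do not know whether
$k^{2+o(1)}$ vertices suffice for generalized lollipops.

\section*{Verification and use of artificial intelligence}

The argument and the text were produced by a large language model.  The proof
has not been formally verified.

\end{document}
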